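\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Generators and relations for invariant operators
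from vector fields to symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lie algebra of vector fields on $\bbR^n$ acts on the multilinear
differential operators that send vector fields to symbols, or to any other
contravariant tensor fields. We study the corresponding cohomology for all
numbers of arguments at once. We prove, for every $n$, that the cochain complex
has a model which is finitely generated in each degree under substitution of Lie
brackets. If the target is twisted by densities of integer degree at most
$-(2n^2+9n+8)$, we obtain a complete answer: the higher cohomology vanishes, every
invariant operator is a polynomial in Lie brackets, and all relations follow from
one explicit identity.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

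The cohomology of $\Vect(\bbR^n)$ with coefficients in differential operators on
tensor fields contains the answers to several classical questions. In degree zero
it consists of the invariant operators (see \cite{K,Gr,FF}). In degrees one and
two it governs the deformations of tensor modules. For the module of symbols, the
first cohomology was found by Lecomte and Ovsienko \cite{LO}. Agrebaoui, Ammar and
Ovsienko \cite{AAO} then used the multi-parameter Maurer-Cartan equation to study
how the infinite sequence of obstructions reduces to a few series of relations.

The same question of finiteness arises for multilinear operators, where the number
of arguments is unbounded. Already for operators on vector fields it includes two
old problems: to generate all invariant operators from finitely many \cite{K},
and to derive all identities of the Lie bracket from finitely many \cite{KOU,R}.
Both have recently been solved on the line. Building on Molev's work \cite{Mo},
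Dotsenko, Mashurov and Sartayev \cite{DMS} proved that all invariant operations on
$\Vect(\bbR)$ are Lie polynomials, and it is shown in \cite{W1} that all
identities follow from the standard identity of degree five.

Much less is known for $n\geq2$. Bilinear invariant operators were classified by
Grozman \cite{Gr}. Markl \cite{Ma} showed that invariant operations on at most $n$
vector fields are Lie polynomials; with more arguments there are others
\cite{Dz}. The finiteness theorems of \cite{FKK} hold for all $n$, but concern a
fixed number of tensor factors.

Here we fix an arbitrary $n$ and put no bound on the number of arguments or on
the cohomological degree. Our first theorem is a finite basis theorem up to
homotopy. It says that the cochain complex with values in any contravariant tensor
fields can be built, by substituting brackets, from finitely many generators in
each degree. The second theorem applies when the weight of the target exceeds an
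explicit bound depending only on $n$. It gives all the invariant operators, all
the relations between them, and all the cohomology.

The first theorem concerns the complex and not its individual cohomology spaces.
In particular, we do not decide whether the Lie identities of $\Vect(\bbR^n)$,
$n\geq2$, have a finite basis in the usual sense. We do obtain two finite
descriptions of these identities that use auxiliary operations.

The proofs start from the Maurer-Cartan equation for a family of commuting vector
fields. We borrow Koszul duality for modules over operads \cite{Q,Fr}, the use of
Bott's theorem to compute syzygies \cite{W}, and the idea of estimating weights in
local cohomology \cite{T}. The bundles that we meet on the Grassmannian are Lie
analogues of those in the derived Quot schemes of \cite{CK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general framework}
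%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section recalls how generators and relations are read off from a
Maurer-Cartan equation. All spaces are complexified. Complexes are graded
homologically, so that a $q$-cochain has degree $-q$. We write $S_\kappa$ for the
Schur functor of a partition $\kappa$, and $\kappa'$ for the conjugate partition.

\subsection{Modules of operations}

By a \emph{Lie-module} we mean a right module over the operad $\Lie$, see
\cite{Fr}. This is a sequence $M(p)$, $p\geq0$, of representations of the
symmetric groups $\Sigma_p$, whose elements are viewed as $p$-linear operations,
together with an associative and equivariant rule for substituting Lie polynomials
for the arguments. For a graded vector space $E$ put
$$
M(E)=\bigoplus_p M(p)\otimes_{\Sigma_p}E^{\otimes p}.
$$
The derivations of the free Lie algebra $L(E)$ act on $M(E)$ by substitution.

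Any sequence $\Gamma(p)$ of $\Sigma_p$-modules generates a \emph{free} Lie-module
$\Gamma\circ\Lie$, for which $(\Gamma\circ\Lie)(E)=\Gamma(L(E))$. It is finitely
generated if $\bigoplus_p\Gamma(p)$ has finite dimension. A Lie-module is
\emph{finitely presented} if it is the cokernel of a map of finitely generated
free ones.

For example, the multilinear identities of a Lie algebra form a submodule of
$\Lie$. Since $[g(X_1,\ldots,X_p),Y]=\sum_i g(\ldots,[X_i,Y],\ldots)$, this
submodule is finitely generated exactly when the identities have a finite basis.

\subsection{The Maurer-Cartan equation}

Let $V=\bbC^m$ and let $\theta_1,\ldots,\theta_m$ be anticommuting parameters.
Let $E=\bigoplus_{s\geq1}\Lambda^sV$, with $\Lambda^sV$ placed in degree $s-1$. It
has a basis $y_I$ indexed by the non-empty subsets $I\subset\{1,\ldots,m\}$. The
equation
\begin{equation}
\label{MC0}
dy+\tfrac12[y,y]=0,\qquad y=\sum_I\theta^Iy_I,
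\end{equation}
defines a differential on $L(E)$. This is Quillen's resolution of the abelian Lie
algebra $V$: the projection $L(E)\to V$ is a quasi-isomorphism
\cite[Appendix B]{Q}.

For a complex $M$ of Lie-modules, let $K(M)$ be the space $M(E)$ equipped with the
sum of $d$ and the differential of $M$. It is a complex of polynomial functors of
$V$.

\subsection{Generators and homology}

\begin{pro}
\label{model}
For every complex $M$ of Lie-modules there is a complex of free Lie-modules
$F_j=\Gamma_j\circ\Lie$ and a quasi-isomorphism $F\to M$ such that
$$
\Gamma_j(V)\cong H_j(K(M))
$$
as functors of $V$.
\end{pro}

\begin{proof}
Suppose that the generators with fewer than $p$ arguments have been chosen, and
that the resulting map to $M$ is a quasi-isomorphism on operations with fewer than
$p$ arguments. Let $\Gamma(p)$ be the homology of the $p$-linear part of its cone.
A $\Sigma_p$-equivariant choice of representing cycles defines both the
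differential of the new generators and their images in $M$. The map is now a
quasi-isomorphism on $p$-linear operations as well. This constructs $F$, and
every term in the differential of a generator contains a bracket.

Filter $K(F)$ and $K(M)$ by the number of factors $E$. The filtration is finite in
each polynomial degree in $V$, and shows that $K(F)\to K(M)$ is a
quasi-isomorphism. The projection $K(F)=\Gamma(L(E))\to\Gamma(V)$ kills brackets,
so it is a chain map when $\Gamma(V)$ has zero differential. Filtering by the
number of arguments of the generator and using $L(E)\simeq V$, we see that it is a
quasi-isomorphism too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Multilinear operators with values in symbols}

Put $T=\bbC^n$ and $G=\GL(T)$. For a partition
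$\nu=(\nu_1\geq\cdots\geq\nu_n\geq0)$, let $\cT_\nu$ be the $\Vect(\bbR^n)$-module
of contravariant tensor fields with fiber $S_\nu T$. We call $\nu_n$ its
\emph{weight}. If $\cS_\ell$ denotes the symbols of degree $\ell$ and
$\cF_\lambda$ the densities of degree $\lambda$, then
$$
\Vect(\bbR^n)=\cT_{(1,0,\ldots,0)},\qquad
\cS_\ell\otimes\cF_{-k}=\cT_{(k+\ell,k,\ldots,k)}.
$$

The $p$-linear differential operators $\Vect(\bbR^n)^{\otimes p}\to\cT_\nu$ form a
$\Vect(\bbR^n)$-module. Let $C^q_\nu(p)$ be the space of differentiable
$q$-cochains with coefficients in this module, relative to the subalgebra of
affine vector fields, and let $H^q_\nu(p)$ be the cohomology. Thus $H^0_\nu(p)$ is
the space of all invariant $p$-linear differential operators. Substitution of
brackets makes $C_\nu$ a complex of Lie-modules.

Let $W$ be the Lie algebra of polynomial vector fields, and $L_1\subset W$ the
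subalgebra of fields with zero $1$-jet at the origin. A relative cochain has
constant coefficients, so it is determined by its value at the origin. This gives
the usual identification (cf. \cite{F})
\begin{equation}
\label{formal}
C^q_\nu(p)=\Hom_G\big(\Lambda^qL_1\otimes W^{\otimes p},\,S_\nu T\big).
\end{equation}
The differential is that of $L_1$ with coefficients in the graded dual of
$W^{\otimes p}$. For each $p$ this complex has finite dimension, and it is zero if
$p<|\nu|$.

\subsection{The finiteness theorem}

Throughout the paper,
$$
k_0=2n^2+9n+8 .
$$

\begin{thm}
\label{thmFin}
For every $n$ and every partition $\nu$ there is a complex of finitely generated
free Lie-modules
$$
\cdots\to F_1\to F_0\to F_{-1}\to\cdots\to F_{-q_0}\to0,
\qquad q_0\leq nk_0/2,
$$
and a quasi-isomorphism $F\to C_\nu$. In particular, $H^q_\nu(p)=0$ for
$q>nk_0/2$, whatever the number $p$ of arguments.
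\end{thm}

\noindent
{\bf Remark}.
Contravariance is needed. On the line, $Y\mapsto(X')^pY''\,dx$ is a cocycle with
values in $1$-forms, proportional to the coboundary of $(X')^{p+1}X^{-1}dx$. It
has no polynomial primitive, since the only invariant $1$-forms of a non-vanishing
field $X$ are the constant multiples of $dx/X$. For $m=1$ we have $d=0$ in
(\ref{MC0}), so these cocycles require infinitely many generators of degree $-1$.

\subsection{Generators and relations in large weight}

Any $n+2$ vector fields on $\bbR^n$ satisfy
\begin{equation}
\label{basic}
\sum_{\sigma\in\Sigma_{n+2}}\mathrm{sgn}(\sigma)\,
\det\big(X_{\sigma(1)},\ldots,X_{\sigma(n)}\big)\,
\big[X_{\sigma(n+1)},X_{\sigma(n+2)}\big]=0,
\end{equation}
because each term of the expanded sum is alternated over $n+1$ undifferentiated
fields.

Let $\cA=S(L(V)\otimes T^*)$ be the polynomial algebra in the formal components
$g^1,\ldots,g^n$ of Lie polynomials $g\in L(V)$. Let $\cJ\subset\cA$ be the ideal
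generated by the components of the left hand side of (\ref{basic}), with arbitrary
Lie polynomials in place of the $X_i$. Evaluation on $m$ vector fields gives a map
\begin{equation}
\label{eval}
\big(\cA/\cJ\otimes S_\nu T\big)^G\longrightarrow H^0_\nu(V).
\end{equation}
The space on the right consists of all invariant polynomial differential operators
in $m$ vector fields with values in $\cT_\nu$.

\begin{thm}
\label{thmLarge}
Let $\nu_n\geq k_0$. Then, for all $p$ and $m$:

\noindent
a) $H^q_\nu(p)=0$ for every $q>0$;

\noindent
b) the map (\ref{eval}) is surjective, that is, every invariant operator is a
polynomial in iterated Lie brackets;

\noindent
c) the map (\ref{eval}) is injective, that is, every relation between such
polynomials follows from (\ref{basic}).
\end{thm}

\noindent
By Theorem \ref{thmFin}, the syzygies of each higher order are then finitely
generated as well.

\medskip
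\noindent
{\bf Remark}.
We have not tried to optimize $k_0$, but some bound is necessary. For $n\geq2$,
alternate the expression
$X_1\wedge\cdots\wedge X_n\;\mathrm{tr}(DX_{n+1}\,DX_{n+2}\,DX_{n+3})$ over all its
arguments, $DX$ being the Jacobi matrix. The result is non-zero. It is invariant,
since its coboundary is alternated over $n+1$ undifferentiated fields. On the other
hand, the alternation of an exterior product of $n$ Lie monomials vanishes as soon
as the product contains two brackets. So b) fails in weight~$1$.

\subsection{Three consequences}

The first consequence counts the invariant operators. Let
$\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\mathbb{Z}^n$.

\begin{cor}
If $\nu_n\geq k_0$, then $\dim H^0_\nu(p)$ is the coefficient of $z^{-\nu}$ in
$$
\left(\frac{z_1^{-1}+\cdots+z_n^{-1}}{(1-z_1)\cdots(1-z_n)}\right)^{p}\;
\prod_{a<b}\Big(1-\frac{z_a}{z_b}\Big)\;
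\prod_{a=1}^n\prod_{|\alpha|\geq2}\big(1-z^{\alpha-\epsilon_a}\big),
$$
expanded by increasing total degree.
\end{cor}

\begin{proof}
By Weyl's character formula this coefficient is the Euler characteristic of
(\ref{formal}). Apply Theorem \ref{thmLarge} a).
\end{proof}

For $n=1$ the coefficient is the number of permutations of $p$ letters with
$p-\nu_1$ inversions, as in \cite{FF,Mo}. The second consequence allows additional
arguments of any tensor type.

\begin{cor}
Let $\cD$ be the module of multilinear differential operators from tensor fields
$\tau_1,\ldots,\tau_r$ with fibers $U_1,\ldots,U_r$ to tensor fields with fiber
$U$. Assume that $U_0=\Hom(U_1\otimes\cdots\otimes U_r,U)$ is a sum of modules
$S_\nu T$ with $\nu_n\geq k_0$. Then Theorem \ref{thmLarge} a) holds with $\cD$ in
place of $\cT_\nu$. Every invariant operator $\Vect(\bbR^n)^{\otimes p}\to\cD$ is
a sum of invariant algebraic operations applied to Lie polynomials $g_i$ and to
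iterated Lie derivatives $L_{g_{i_1}}\cdots L_{g_{i_\ell}}\tau_j$.
\end{cor}

\begin{proof}
The filtration of $\cD$ by order splits over the affine algebra. Its quotients
are the tensor modules with fibers
$S^{\ell_1}T\otimes\cdots\otimes S^{\ell_r}T\otimes U_0$, all of whose components
have weight at least $k_0$. This gives the vanishing. By Theorem \ref{thmLarge} b)
and Schur-Weyl duality, the principal symbol of an invariant operator is a sum of
terms of the following form: symmetric products of $\ell_1,\ldots,\ell_r$ Lie
polynomials, tensored with an equivariant $U_0$-valued function of further Lie
polynomials. Each term is the symbol of an operator of the stated form. Subtract
these operators and use induction on the order.
\end{proof}

This applies to the modules $\cD_{\lambda,\mu}$ of \cite{AAO} when $\lambda-\mu$
is an integer not less than $k_0$. The third consequence concerns the identities
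of $\Vect(\bbR^n)$.

\begin{cor}
Let $g$ be a multilinear Lie polynomial.

\noindent
a) It is an identity of $\Vect(\bbR^n)$ if and only if
$g^a\det(Y_1,\ldots,Y_n)^{k_0}\in\cJ$ for all $a$, where $Y_1,\ldots,Y_n$ are new
variables.

\noindent
b) There are a finitely presented Lie-module $M$ and an element $\xi\in M(1)$,
depending only on $n$, such that $g$ is an identity if and only if $\xi(g)=0$.
\end{cor}

\begin{proof}
For a), use Theorem \ref{thmLarge} c) with $\nu=(k_0+1,k_0,\ldots,k_0)$. For b),
use Theorem \ref{thmFin} with $\nu=(1,0,\ldots,0)$. The module $M=F_0/\mathrm{im}\,F_1$
contains $H^0_\nu$, and we take for $\xi$ the identity operator.
\end{proof}

From now on $\Gamma_j$ denotes the generators given by Proposition \ref{model} for
$M=C_\nu$. We estimate them in two ways. Taking $m$ large bounds the number of
rows of their Young diagrams, and suffices for Theorem \ref{thmLarge}. Keeping $m$
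fixed then bounds the number of boxes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of commuting vector fields}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Explicit form of the complex}

Consider the generic vector field depending on the parameters $\theta$,
$$
\vf=\sum_{I,\alpha,a}\theta^I f^a_{I,\alpha}\,x^\alpha\partial_a ,
$$
where $I$ runs over all subsets of $\{1,\ldots,m\}$, and $|\alpha|\geq2$ if $I$ is
empty. Let $B$ be the free graded-commutative algebra on the coefficients
$f^a_{I,\alpha}$, placed in degree $h=|I|-1$. Define its differential by
\begin{equation}
\label{MC}
\delta\vf+\tfrac12[\vf,\vf]=0 .
\end{equation}
Write $\vf=c+y$, where $c$ is the term with $I=\emptyset$. The brackets $[c,c]$
and $[c,y]$ give the differential of (\ref{formal}), and $[y,y]$ gives
(\ref{MC0}). Hence $K(C_\nu)=(B\otimes S_\nu T)^G$, and
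\begin{equation}
\label{GammaB}
\Gamma_j(V)=\big(H_j(B)\otimes S_\nu T\big)^G .
\end{equation}

Assign to $f^a_{I,\alpha}$ the \emph{torus weight} $\alpha-\epsilon_a$ and the
\emph{level} $\om=|I|+|\alpha|-1$. The differential preserves both, and commutes
with $\GL(V)\times G$. If $U$ is a polynomial representation of $G$, the components
of an invariant element of $B\otimes U$ have torus weights with non-positive
entries. In (\ref{GammaB}), the part of degree $p$ in $V$ has level $\om=p-|\nu|$.

The only generators of level zero are $u_i^a=f^a_{\{i\},0}$, and they are cycles.
They are the coordinates of $m$ vectors $u_1,\ldots,u_m\in T$, or of a linear map
$u:V\to T$. Put $S=\bbC[u_i^a]$. The part $B_\om$ of level $\om$ is a complex of
finitely generated free $S$-modules, lying in degrees $|h|\leq\om$.

\subsection{Straightening}

Commuting vector fields that are independent at a point can be made constant. We
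need the corresponding statement for $B$.

Let $J\subset\{1,\ldots,m\}$ have at most $n$ elements. Label $|J|$ of the basis
vectors of $T$ as $e_i$, $i\in J$, and call the corresponding coordinates $z_i$.
Write $T=Q\oplus N$, where $Q$ is spanned by these vectors and $N$ by the other
basis vectors. Let $B_J$ be obtained from $B$ by setting $u_i=e_i$ for $i\in J$.
It is a complex of free modules over $S_J=\bbC[u_l^a:\ l\notin J]$. Let $B'_J$ be
the quotient of $B_J$ in which
$$
\vf=\sum_{i\in J}\theta_i\,\partial_{z_i}+\vf',
$$
with $\vf'$ independent of $z_i$ and $\theta_i$ for all $i\in J$. Since
$[\vf,\vf]=[\vf',\vf']$, this is a quotient complex.

\begin{lem}
\label{straight}
The projection $B_J\to B'_J$ is a quasi-isomorphism. It remains so after tensoring
with any $S_J$-module.
\end{lem}

\begin{proof}
In each level the cone is a bounded complex of finitely generated free
$S_J$-modules, graded by the number of indices outside $J$. By Nakayama's lemma,
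it is contractible if it becomes acyclic when $u_l=0$ for all $l\notin J$. The
generators that then remain are exactly those with $|I|+|\alpha|\geq2$.

Filter by the polynomial degree in these generators; the filtration is finite in
each level. The leading differential is linear. It is dual to the de Rham operator
$\sum_{i\in J}\theta_i\,\partial/\partial z_i$ on the span of the monomials
$\theta^Ix^\alpha\partial_a$ with $|I|+|\alpha|\geq2$. This operator preserves
$|I|+|\alpha|$. By the Poincar\'e lemma, its cohomology is spanned by the monomials
free of $z_i$ and $\theta_i$, $i\in J$. These correspond to the generators of
$B'_J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology on the Grassmannian}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Reduction to a homogeneous bundle}

Let $\Gr$ be the Grassmannian of $n$-dimensional quotients of $V$, with its
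tautological sequence $0\to\cR\to V\otimes\cO\to\cQ\to0$.

\begin{pro}
\label{grass}
Let $m>n+2\om$ and $|j|\leq\om$. There is an isomorphism of $\GL(V)$-modules
$$
\big(H_j(B_\om)\otimes S_\nu T\big)^G\cong
H^{\om-j}\big(\Gr,\ \cH_\om\otimes S_\nu\cQ\big).
$$
Here $\cH_\om$ is a homogeneous bundle with the same composition factors as the
part of degree $\om$ of the free graded-commutative algebra on the bundles
\begin{equation}
\label{gens}
\Lambda^s\cR\otimes\cQ^*,\qquad s\geq2,\qquad\hbox{placed in degree }s-1 .
\end{equation}
\end{pro}

\begin{proof}
Let $Y\subset\Hom(V,T)$ be the open set of surjections. Its complement has
codimension $m-n+1$. Hence $H^0(Y,\cO)=S$, and $H^i(Y,\cO)=0$ for $0<i<m-n$. Since
$B_\om$ is free and lies in degrees $|h|\leq\om$, the higher groups do not affect
the hypercohomology in total degree at most $\om$. So
$H_j(B_\om)=\mathbb{H}^{-j}(Y,B_\om)$.

The group $\GL(V)\times G$ is transitive on $Y$. The homology sheaves of $B_\om$
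on $Y$ are therefore vector bundles, whose fibers are the homology of the fibers
of $B_\om$. Apply Lemma \ref{straight} with $|J|=n$, at the point where $u_l=0$ for
$l\notin J$. The fiber of $B'_J$ is freely generated by the $f^a_{I,0}$ with
$|I|\geq2$ and $I\cap J=\emptyset$, and its differential is zero. These generators
span the fibers of (\ref{gens}), and their degree equals their level. So there is
only one homology sheaf, in degree $\om$. Finally, $Y\to\Gr$ is a principal
$G$-bundle, along which $T$ descends to $\cQ$.
\end{proof}

\subsection{The columns of a constituent}

For $\beta=(\beta_1,\ldots,\beta_n)$, consider the part of degree $\om$ of the
algebra generated by (\ref{gens}) in which exactly $\beta_a$ factors carry the
$a$-th basis vector of the fiber of $\cQ^*$. It is a polynomial functor of $\cR$,
which we call $\mathcal{E}_\beta$. Put
$$
\sigma=\om-|\beta|\geq0 .
$$
At most $\sigma$ factors have $s\geq3$, and the degree in $\cR$ is
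$\om+|\beta|\leq2\om$.

\begin{lem}
\label{columns}
If $S_\pi\cR$ occurs in $\mathcal{E}_\beta$, then for every $t$
$$
\pi'_1+\cdots+\pi'_t\ \leq\
\om+\sigma+\sum_{a=1}^n\min\Big(\beta_a,\binom{t+1}{2}\Big).
$$
\end{lem}

\begin{proof}
Reversing the parity of $\cR$ conjugates all Young diagrams. It turns each
generator $\Lambda^s\cR$, of parity $s-1$, into an odd generator $S^s\cR$. Thus
$S_{\pi'}\cR$ occurs in
$\bigotimes_a\Lambda^{\beta_a}\big(\bigoplus_{s\geq2}S^s\cR\big)$. Its highest
weight $\pi'$ is the total multidegree of a family of monomials. This family
consists of $\beta_a$ \emph{distinct} monomials for each $a$, and the degrees $s$
of its members satisfy $\sum(s-1)=\om$.

A monomial of degree $s$ has degree at most $s-1$ in the first $t$ variables,
unless it involves no other variable. At most $\sigma$ of the exceptional monomials
have $s\geq3$. For each $a$, at most $\min(\beta_a,\binom{t+1}{2})$ of them have
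$s=2$.
\end{proof}

\subsection{The main estimate}

\begin{pro}
\label{estimate}
Suppose that $S_\kappa$ occurs in $\Gamma_j$, and put $D=2j+nk_0$. Then:

\noindent
a) $D\geq0$;

\noindent
b) the partition $\kappa$ has at most $n+(n+1)D$ rows;

\noindent
c) if $\nu_n\geq k_0$ and $j\leq1$, then $j\geq0$ and $|\kappa|=|\nu|+j$.
\end{pro}

\begin{proof}
Put $\om=|\kappa|-|\nu|$ and take $m>n+2\om+|\kappa|$. By Proposition \ref{grass},
$S_\kappa V$ occurs in $H^{\om-j}$ of a composition factor
$S_\gamma\cQ\otimes S_\pi\cR$ of $\cH_\om\otimes S_\nu\cQ$. A highest weight in a
tensor product is the highest weight of one factor plus a weight of the other. So
$\gamma=\nu-\beta$ for some $\beta$ such that $S_\pi\cR$ occurs in
$\mathcal{E}_\beta$.

Recall Bott's theorem \cite[Corollary 4.1.9]{W}. The bundle
$S_\gamma\cQ\otimes S_\pi\cR$ has cohomology only if the numbers
$$
\gamma_1-1,\ \ldots,\ \gamma_n-n,\ \ \pi_1-n-1,\ \pi_2-n-2,\ \ldots
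$$
are distinct. The cohomology then lies in the degree equal to the number of
inversions. It is $S_\kappa V$, where the $\kappa_l-l$ are the same numbers in
decreasing order.

Let $i_a$ be the number of $l$ with $\pi_l-n-l>\gamma_a-a$. Then
$\sum_a i_a=\om-j<m-n$. Put $c_a=\gamma_a+i_a+n+1-a$. As the numbers above are
distinct, $\pi_l\geq c_a$ for $l\leq i_a$ and $\pi_l<c_a$ for $l>i_a$. Hence
$c_a\geq1$ and
\begin{equation}
\label{marked}
\pi'_{c_a}=i_a,\qquad
\beta_a-i_a=\nu_a-c_a+n+1-a\ \geq\ \nu_n-c_a+1 .
\end{equation}
The $c_a$ are distinct, because the numbers $c_a-\pi'_{c_a}=\gamma_a+n+1-a$ are
distinct. Call the columns $c_1,\ldots,c_n$ of $\pi$ \emph{marked}. The diagram
$\kappa$ is obtained from $\pi$ by deleting the marked columns and inserting $n$
rows, of lengths $\gamma_a+i_a$.

Now set $t=2n+3$ and $\tau=\binom{t+1}{2}$, so that $k_0=\tau+t-1$. Introduce
$$
r=\#\{a:\ c_a\leq t\},\qquad b=\sum_{c_a>t}\beta_a,\qquad \ell=\pi'_t .
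$$
Let $\Sigma$ be the total length of the $t-r$ unmarked columns among the first
$t$. Clearly $\Sigma\geq(t-r)\ell$, and $i_a\leq\ell$ whenever $c_a>t$. Since
$j=\sigma+\sum_a(\beta_a-i_a)$, formula (\ref{marked}) gives
\begin{equation}
\label{first}
j\ \geq\ \sigma+b+r(\nu_n-t+1)-(n-r)\ell .
\end{equation}
Lemma \ref{columns} gives
$$
\Sigma+\sum_{c_a\leq t}i_a\ \leq\ \om+\sigma+b+r\tau ,
$$
while $\om=j+\sum_a i_a\leq j+\sum_{c_a\leq t}i_a+(n-r)\ell$. Eliminating $\om$,
and then $\sigma+b$ by (\ref{first}), we obtain
\begin{equation}
\label{second}
\Sigma\ \leq\ 2j+2(n-r)\ell+r(k_0-\nu_n).
\end{equation}
Together with $\Sigma\geq(t-r)\ell$, this yields
\begin{equation}
\label{third}
3\ell\ \leq\ 2j+r(k_0-\nu_n)\ \leq\ D ,
\end{equation}
which proves a).

By (\ref{second}) and (\ref{third}), $\Sigma\leq D+2n\ell\leq(n+1)D$. The first
unmarked column lies among the first $t$, so $\kappa$ has at most $n+\Sigma$ rows.
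This proves b).

Finally, let $\nu_n\geq k_0$ and $j\leq1$. Then (\ref{third}) forces $\ell=0$. Now
(\ref{first}) gives $1\geq r\tau$, so $r=0$. Therefore all $i_a$ vanish, and
$j=\om$. This proves c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The case of large weight}

We prove Theorem \ref{thmLarge}. Let $F\to C_\nu$ be the model of Proposition
\ref{model}. By Proposition \ref{estimate} c), $F_j=0$ for $j<0$, which proves a).
Moreover, $H^0_\nu$ is the cokernel of $F_1\to F_0$, where the generators of $F_0$
have $|\nu|$ arguments and those of $F_1$ have $|\nu|+1$.

The operators with $|\nu|$ arguments are those of level zero, so
$\Gamma_0(V)=(S\otimes S_\nu T)^G$. It follows that
$F_0(V)=(\cA\otimes S_\nu T)^G$, and that $F_0(V)\to H^0_\nu(V)$ is the evaluation
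map. This proves b).

Every relation is a sum of relations with $|\nu|+1$ arguments into which Lie
polynomials have been substituted. Since $\cJ$ is stable under substitutions, it
remains to show that the relations with one bracket lie in $\cJ$. Such a relation
is an element of $S\otimes\Lambda^2V\otimes T^*$ annihilated by
$$
[v,w]^a\longmapsto\sum_b\big(v^b\,\partial_bw^a-w^b\,\partial_bv^a\big).
$$
For each $a$ this is the Koszul map $S\otimes\Lambda^2V\to S\otimes V\otimes T$ of
the generic matrix $u$. We may assume $m\geq n+2$. The sequence
$$
S\otimes\Lambda^{n+2}V\longrightarrow S\otimes\Lambda^2V
\longrightarrow S\otimes V\otimes T,
$$
whose first map is contraction with the maximal minors of $u$, is then exact. It is
part of the complex $\mathcal{C}^2$ of the Eagon-Northcott family
\cite[Theorem A2.10]{E}. The image of the first map is generated by the
expressions (\ref{basic}). This proves c). \qed

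\subsection{Vector fields with a common zero}

For Theorem \ref{thmFin} we must also control the points where $u$ is not
surjective. In this subsection $m$ and $J$ are fixed, and we treat a local complex.

The $Q$-components of the $u_l$ do not occur in the differential of $B'_J$, since
the fields $\partial_{z_i}$ commute with $\vf'$. Omit these variables. Replace the
polynomials in the $N$-components $u_l^a$, $l\notin J$, by their top local
cohomology at the origin. This module has a basis of monomials with all exponents
at most $-1$, and a product with some exponent equal to zero vanishes in it. Call
the resulting complex $P$. Its other generators are the $f^a_{I,\alpha}$ with
$I\cap J=\emptyset$ and $|I|+|\alpha|\geq2$, where $\alpha$ involves only the
coordinates on $N$.

\begin{pro}
\label{local}
For every finite-dimensional polynomial representation $U$ of $\GL(N)$ and every
$h$, the space $(H_h(P)\otimes U)^{\GL(N)}$ has finite dimension.
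\end{pro}

\begin{proof}
For a coordinate subspace $N_1\subset N$, let $w_{N_1}$ be the sum of the entries
of the torus weight that correspond to $N_1$. We may fix $w_N$, since $U$ has
finitely many weights.

\smallskip
\emph{Step 1: reduction to commuting matrices.}
For a generator $f^a_{I,\alpha}$, the number $h+w_N$ equals $|I|+|\alpha|-2$ if $a$
is a direction in $N$, and $|I|+|\alpha|-1$ otherwise. For $(u_l^a)^{-1}$ it equals
$1$. So it is never negative, and takes each value on finitely many generators. The
only even generators on which it vanishes are the entries of the Jacobi matrices
$$
A_l=\big(f^a_{\{l\},\epsilon_b}\big)\in\gl(N),\qquad l\notin J .
$$
Thus $h\geq-w_N$, and for given $h$ and $w_N$ the space $P$ is a finitely generated
free module over $\bbC[A]$.

Filter $P$ by the total degree in all variables other than the coefficients of the
linear fields $\gl(N)$, an inverse counting as $-1$. The differential does not
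lower this degree, and the filtration is finite for given $h$ and $w_N$. Let $P^0$
be the associated graded complex. It suffices to show that
$$
M=\big(H_h(P^0)\otimes U\big)^{\GL(N)}
$$
has finite dimension.

The differential of $P^0$ keeps only the action of $\gl(N)$ on vector fields. It is
$\bbC[A]$-linear. The entries of $[A_l,A_{l'}]$ act by zero on homology, because
they are the boundaries of the linear coefficients of $\theta_l\theta_{l'}$. By
Hilbert's theorem, $M$ is finitely generated over $\bbC[A]^{\GL(N)}$. Let
$\xi\in M$. We shall prove that each $A_l$ is nilpotent on the zero set of the
annihilator of $\xi$ in $\bbC[A]$. Commuting nilpotent matrices can be made strictly
triangular simultaneously. So every homogeneous invariant of positive degree will
have a power that kills $\xi$, and the proposition will follow.

\smallskip
\emph{Step 2: restriction to a slice.}
Fix $l$. The annihilator $\mathfrak{a}$ of $\xi$ in $\bbC[A_l]$ is invariant under
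conjugation. Suppose that its zero set contains a matrix that is not nilpotent.
Then it contains a diagonal matrix $\Delta\neq0$. Let $\mathfrak{l}$ be the
centralizer of $\Delta$, and $\cO_\Delta$ the local ring of $\mathfrak{l}$ at
$\Delta$.

The conjugation map $\GL(N)\times\mathfrak{l}\to\gl(N)$ is smooth along
$\GL(N)\times\{\Delta\}$. Hence tensoring with $\cO_\Delta$ over $\bbC[A_l]$ is
exact on equivariant modules. The class $\xi$ therefore generates a non-zero
submodule $\cO_\Delta/\mathfrak{a}\cO_\Delta$ of
$H_h(P^0\otimes\cO_\Delta)\otimes U$.

Let $N_1\neq0$ be the image of $\Delta$. Rescaling $N_1$ acts trivially on
$\mathfrak{l}$, so $P^0\otimes\cO_\Delta$ is graded by $w_{N_1}$. Since $U$ is
polynomial, the components of $\xi$ have $w_{N_1}\leq0$. Decompose
$P^0\otimes\cO_\Delta$ according to $w_N$, $w_{N_1}$ and the degrees in the indices
other than $l$. Each piece is a complex of finitely generated free
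$\cO_\Delta$-modules, bounded below. By Nakayama's lemma, the fiber
$P^0|_{A_l=\Delta}$ has non-zero homology with $w_{N_1}\leq0$.

\smallskip
\emph{Step 3: the homology of the fiber.}
Filter the fiber by the total degree in all its variables. This filtration is
finite on each term of each piece. The leading differential comes from the term
$\theta_l\Delta$ of $\vf$, and is given by
$$
f^a_{I\cup\{l\},\alpha}\longmapsto\pm\chi\,f^a_{I,\alpha},
\qquad l\notin I,\quad \chi=\langle\alpha-\epsilon_a,\Delta\rangle .
$$
The right hand side is read as zero if that variable is absent, and $\Delta$ is
extended by zero on $Q$. The complex is now a tensor product over the monomials
$x^\alpha\partial_a$ and the sets $I$ not containing $l$.

Consider the factors for which $a$ is a direction in $N_1$ and $\alpha$ involves no
coordinate of $N_1$. For these $\chi\neq0$, and there are three cases, the entries
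of $A_l$ having been specialized.
\begin{itemize}
\item If $|I|+|\alpha|\geq2$, the factor is a Koszul complex with homology $\bbC$,
of weight $0$.
\item If $I=\{l'\}$ and $\alpha=0$, the differential is multiplication by
$u^a_{l'}$ on its negative powers. The homology is spanned by
$f^a_{\{l,l'\},0}\,(u^a_{l'})^{-1}$, again of weight $0$.
\item If $I=\emptyset$ and $\alpha=0$, the factor is spanned by the negative powers
of $u_l^a$. It has $w_{N_1}\geq1$.
\end{itemize}
All the other factors have $w_{N_1}\geq0$. So the entire homology of the fiber has
$w_{N_1}\geq\dim N_1>0$, which contradicts Step 2.
\end{proof}

\subsection{The number of generators is finite}

\begin{pro}
\label{fixed}
For every $j$ and $m$, the space $\Gamma_j(\bbC^m)$ has finite dimension.
\end{pro}

\begin{proof}
Each level of (\ref{GammaB}) has finite dimension, so we must show that only
finitely many levels contribute. For a point $(u_1,\ldots,u_m)\in T^m$, consider
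the set of $i$ such that $u_i$ is not in the span of the preceding vectors. Let
$Z_J$ be the locus where this set equals $J$.

The $Z_J$ are $G$-stable. The function $\sum_i\mathrm{rank}(u_1,\ldots,u_i)$ is
lower semicontinuous, and each of its level sets is a disjoint union of relatively
closed strata $Z_J$. By the long exact sequences of local cohomology, it is enough
to bound the levels in
\begin{equation}
\label{stratum}
\big(\mathbb{H}^{-j}_{Z_J}(Y_J,B)\otimes S_\nu T\big)^G .
\end{equation}
Here $Y_J$ is the open set on which the $u_i$, $i\in J$, are independent. It
contains $Z_J$ as a closed subset.

The subgroup of $G$ fixing $Q$ pointwise is $G_J=\GL(N)\ltimes\Hom(N,Q)$, and
$Y_J=G\times^{G_J}\mathrm{Spec}\,S_J$. The stratum $Z_J$ is induced from a
coordinate subspace of $\mathrm{Spec}\,S_J$. This subspace is defined by the
vanishing of all $N$-components of the $u_l$, and of their $e_i$-components with
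$i>l$. Let $\cI$ be the only non-zero local cohomology module of $S_J$ along it. By
Frobenius reciprocity \cite[I.4.6 and I.5.12]{Ja}, the space (\ref{stratum}) is, up
to a fixed shift in degree, the rational hypercohomology of $G_J$ with coefficients
in $B_J\otimes_{S_J}\cI\otimes S_\nu T$.

Compute the cohomology of the vector group $\Hom(N,Q)$ by its standard complex. We
obtain a spectral sequence with initial terms
$$
\Big(H_h(B_J\otimes_{S_J}\cI)\otimes
\Lambda^s(N\otimes Q^*)\otimes S_\nu T\Big)^{\GL(N)} .
$$
Only finitely many pairs $(h,s)$ contribute for a given $j$. The representation
$\Lambda^s(N\otimes Q^*)\otimes S_\nu T$ of $\GL(N)$ is polynomial. By Lemma
\ref{straight} we may replace $B_J$ by $B'_J$. The complex
$B'_J\otimes_{S_J}\cI$ is a direct sum of copies of $P$, indexed by monomials in
the $Q$-components of the $u_l$. These monomials have level zero and are
$\GL(N)$-invariant. So the level is bounded, by Proposition \ref{local}.
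\end{proof}

We can now prove Theorem \ref{thmFin}. Take the model $F\to C_\nu$ of Proposition
\ref{model}. By Proposition \ref{estimate} a), $\Gamma_j=0$ for $j<-nk_0/2$. For
any other $j$, Proposition \ref{estimate} b) shows that the diagrams occurring in
$\Gamma_j$ have at most
$$
m=n+(n+1)(2j+nk_0)
$$
rows. Each of them therefore contributes a non-zero summand to $\Gamma_j(\bbC^m)$,
and this space has finite dimension by Proposition \ref{fixed}. Hence $F_j$ is
finitely generated. \qed

\end{document}
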